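\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}} \nc{\lgo}{\mathfrak{l}}
\nc{\mg}{\mathfrak{m}} \nc{\sg}{\mathfrak{s}} \nc{\ag}{\mathfrak{a}} \nc{\vg}{\mathfrak{v}}
\nc{\ug}{\mathfrak{u}} \nc{\sog}{\mathfrak{so}} \nc{\hca}{\mathcal{H}} \nc{\eca}{\mathcal{E}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\ZZ}{\mathbb{Z}} \nc{\BB}{\mathbb{B}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle} \nc{\im}{\mathtt{i}}
\nc{\unm}{\tfrac12} \nc{\unc}{\tfrac14} \nc{\eps}{\varepsilon} \nc{\vp}{\varphi} \nc{\gb}{\bar g}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}} \nc{\tr}{\operatorname{tr}}
\nc{\Ric}{\operatorname{Ric}} \nc{\Rc}{\operatorname{Rc}} \nc{\Rm}{\operatorname{Rm}}
\nc{\mm}{\operatorname{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
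\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The bracket flow through singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret's bracket flow is equivalent to the Ricci flow of a simply connected homogeneous manifold up to the first singular time. We extend the equivalence to all positive times, in every dimension, and prove that the resulting flow through singularities is well posed. It depends continuously on the initial Lie bracket along non-collapsing sequences, and it satisfies a H\"older estimate in terms of the initial metric on a fixed homogeneous space. The singularity models are not assumed to be stable, and the non-collapsing condition cannot be omitted.

We also bound the bracket by its initial value and the scalar curvature, with a constant depending only on the dimension. This gives the exact forward blow-up rate of the bracket flow, a question raised by Lafuente.
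\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to turn the homogeneous Ricci flow, together with its description by Lie brackets, into a well-posed dynamical system defined for all positive times.

Let $(G/K,g_0)$ be a simply connected homogeneous space of dimension $n$, with reductive decomposition $\ggo=\kg\oplus\pg$. Its Lie bracket $\mu_0$ is a point in the space $\hca_{q,n}$ of \cite{L}, where $q=\dim\kg$. The main theorem of \cite{L} says that the Ricci flow $g(t)$ is equivalent to the {\it bracket flow}
\begin{equation}\label{BF}
\mu'=-\pi\left(\left[\begin{smallmatrix}0&0\\0&\Ric_\mu\end{smallmatrix}\right]\right)\mu,\qquad \pi(A)\mu=A\mu-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot),
\end{equation}
on their common maximal interval $(T_-,T_+)$. If $T_+<\infty$, the bracket escapes to infinity and the correspondence stops. ODE theory then gives no information about the later behavior of nearby solutions.

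We regard invariant metrics as positive semidefinite forms on $\ggo$. As a first step (see Theorem \ref{exist}), we continue $g(t)$ to a continuous curve of forms on $[0,\infty)$ which is a Ricci flow on each of the successive spaces
$$
G/K\longrightarrow G/K_1\longrightarrow\dots\longrightarrow G/K_r,\qquad r\le n/2.
$$
The linear maps $h(t)$ which relate the two flows in \cite{L} extend continuously too, so the equivalence holds for all $t\ge0$.

Our main result (see Theorem \ref{stab}) is that this {\it continued flow} is stable:
\begin{itemize}
\item If $\mu_i\to\mu_0$ in $\hca_{q,n}$ with injectivity radii bounded below, then $g_i(t)\to g(t)$ uniformly on bounded time intervals, across all the singular times. The Lie algebras $\mu_i$ need not be isomorphic to $\mu_0$.
\item On a fixed $G/K$, given $g(0)$ and $t_0<\infty$, there is $a>0$ such that
$$
\sup_{0\le t\le t_0}|\tilde g(t)-g(t)|\le|\tilde g(0)-g(0)|^a
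$$
for every invariant metric $\tilde g(0)$ close enough to $g(0)$.
\end{itemize}
Without the injectivity radius bound, the first statement already fails in $\hca_{1,3}$ (see Example \ref{berger}).

The difficulty is that singularities are modelled on products $E\times\RR^m$ whose compact Einstein factor is often unstable. A nearby solution may then leave the model and run through a different chain of singularities, at scales and on spaces over which one has no control. In the simplest case, $E=S^2\times S^2$, one singular time splits into two. We show that any such chain is over in a short time and ends close to the point from which the original solution restarts.

The construction uses an a priori estimate for (\ref{BF}) (see Theorem \ref{norm}). If $\pg$ is orthogonal to $\kg$ for the Killing form, then
$$
\|\mu(t)\|^2\le C(n)\left(\|\mu_0\|^2+\max\{R(t),0\}\right),\qquad 0\le t<T_+,
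$$
where $R$ is the scalar curvature and $\|\mu\|$ is the scale-homogeneous size of $\mu|_{\pg\times\pg}$, which is the usual norm when $q=0$. Thus immortal solutions are bounded, and $\|\mu(t)\|=O((T_+-t)^{-1/2})$ if $T_+<\infty$. Lafuente proved the corresponding lower bound and raised the question of the upper bound in \cite[Section 3]{Lf}. We do not treat backward singularities.

Finite-time singularities of homogeneous Ricci flows were shown to be of Type I by B\"ohm \cite{B}, who also identified the Einstein factor with a fibre $L/K$ on certain compact spaces. Curvature estimates with dimensional constants are due to B\"ohm, Lafuente and Simon \cite{BLS}. They do not bound the bracket, since brackets can diverge while curvature stays bounded; this is the algebraic collapse of \cite[Section 9]{BL}. For compact $G$, non-collapse at a finite singular time is treated in \cite[Section 6]{GRF}. Immortal solutions are described in \cite{BL,CCZ}, and those results apply to the last piece of a continued flow. For closed $3$-manifolds, Ricci flows through singularities were constructed by Kleiner and Lott \cite{KL} and proved to be unique and stable by Bamler and Kleiner \cite{BK}. Theorem \ref{stab} is a homogeneous counterpart in all dimensions, obtained by different methods.

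Two ideas in Section \ref{secnorm} have older sources. Averaging a metric over approximate symmetries comes from collapsing theory \cite{CFG}, and enlarging a Lie algebra by skew-symmetric derivations goes back to Gordon and Wilson \cite{GW}. For the related toral phenomena on compact homogeneous spaces, see \cite{Pd,KPS}.

\section{Homogeneous spaces and their brackets}\label{pre}

\subsection{The bracket flow}
Fix $\ggo=\kg\oplus\pg$, with $\dim\kg=q$ and $\dim\pg=n$, and an inner product $\ip$ on $\pg$. The space $\hca_{q,n}$ consists of the Lie brackets $\mu$ on $\ggo$ such that:
\begin{itemize}
\item $\mu(\kg,\kg)\subset\kg$, $\mu(\kg,\pg)\subset\pg$, and $Z\mapsto\ad_\mu Z|_\pg$ embeds $\kg$ in $\sog(\pg)$;
\item the connected subgroup $K_\mu$ with Lie algebra $\kg$ is closed in the simply connected group $G_\mu$.
\end{itemize}
Then $\ip$ defines an invariant metric $g_\mu$ on $G_\mu/K_\mu$. Write $\mu|_{\pg\times\pg}=\mu_\kg+\mu_\pg$. The bracket $c\cdot\mu$, whose components are $c^2\mu_\kg$ and $c\mu_\pg$, represents $c^{-2}g_\mu$.

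\begin{theorem}\label{lauret}\cite[Theorem 3.3]{L}
The Ricci flow $g(t)$ starting at $g_{\mu_0}$ and the bracket flow $\mu(t)$ starting at $\mu_0\in\hca_{q,n}$ have the same maximal interval. The solution to $h'=-\Ric_{\mu(t)}h$, $h(0)=I$, satisfies $g(t)=\la h\cdot,h\cdot\ra$ at the origin, and $\left[\begin{smallmatrix}I&0\\0&h\end{smallmatrix}\right]$ is an isomorphism from $\mu_0$ to $\mu(t)$.
\end{theorem}

Let $B$ denote the Killing form, and also the symmetric operator it defines on $\pg$. Define $H\in\pg$ by $\la H,X\ra=\tr\ad X$, let $S(A)$ be the symmetric part of $A$, and let $\{X_a\}$ be an orthonormal basis of $\pg$. By \cite[Section 2.3 and Proposition 3.8]{L},
\begin{gather}
\Ric=\mm-\unm B-S(\ad H|_\pg),\qquad R=-\unc|\mu_\pg|^2-\unm\tr B-|H|^2,\label{ric}\\
\la\mm X,X\ra=-\unm|\mu_\pg(X,\cdot)|^2+\unc\textstyle\sum\la\mu_\pg(X_a,X_b),X\ra^2,\label{mom}
\end{gather}
and along the bracket flow
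\begin{equation}\label{evol}
R'=2|\Ric|^2,\qquad(\tr B)'=2\tr(\Ric B).
\end{equation}

\subsection{Metrics as degenerate forms}
An invariant metric on $G/K$ is the same as an $\Ad(K)$-invariant positive semidefinite form $g$ on $\ggo$ with kernel $\kg$. The Killing field of $X\in\ggo$, also denoted by $X$, has length $|\Ad(\gamma^{-1})X|_g$ at $\gamma\cdot o$, where $o=eK$. Its covariant derivative at $o$ is, up to sign, the operator $\Lambda_X\in\sog(\ggo/\kg)$ given by
\begin{equation}\label{kos}
2g(\Lambda_XY,W)=g([X,Y],W)+g([W,X],Y)+g([W,Y],X).
\end{equation}
Moreover,
\begin{equation}\label{curv}
\Rm(X,Y)=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]},\qquad\nabla_Xw=\Lambda_X\cdot w
\end{equation}
for any invariant tensor $w$. So the curvature and its derivatives depend continuously on the bracket and on $g$ while the rank of $g$ is fixed. If $K$ is not closed, the same formulas describe the germ of a locally homogeneous metric.

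After dividing by the ideal of those $Z\in\kg$ which act trivially on $\ggo/\kg$, we can norm $\kg$ by $|Z|^2=-\tr(\ad Z|_{\ggo/\kg})^2$. Then $B(Z,Z)\le-|Z|^2$, so the $B$-orthogonal complement of $\kg$ is a reductive complement. We call a bracket {\it canonical} if it satisfies the first condition in the definition of $\hca_{q,n}$ and $B(\kg,\pg)=0$. This property is preserved by the bracket flow. We set
$$
\|\mu\|^2:=|\mu_\pg|^2+|\mu_\kg|,
$$
so that $\|c\cdot\mu\|=|c|\,\|\mu\|$. When written in orthonormal bases of $\kg$ and $\pg$, the canonical brackets with $\|\mu\|\le1$ form a compact set. By (\ref{curv}), for some $C=C(n)$,
\begin{equation}\label{easy}
|\Rm|+|B|\le C\|\mu\|^2,\qquad|\mu_\kg|\le C(|\Rm|+|\mu_\pg|^2).
\end{equation}

\subsection{Curvature estimates}

\begin{theorem}\label{bls}\cite{BLS}
There is $C=C(n)$ such that $|\Rm|\le C|\Ric|$ on every homogeneous $n$-manifold, and
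$$
|\Rm(t)|\le C\max\{(t-s)^{-1},R(t)-R(s)\}
$$
for every homogeneous Ricci flow on $[s,t]$.
\end{theorem}

Since $R'\ge\frac2nR^2$, a solution on $(s,t)$ satisfies $-\frac{n}{2(u-s)}\le R(u)\le\frac{n}{2(t-u)}$. Hence
\begin{equation}\label{univ}
|\Rm(u)|\le C(n)/\min\{u-s,t-u\},\qquad s<u<t.
\end{equation}
Type I blow-ups are nonflat gradient shrinking solitons \cite{EMT}, and homogeneous gradient solitons are rigid \cite{PW}. This gives the following.

\begin{theorem}\label{blow}\cite{B,BLS}
Let a homogeneous Ricci flow become singular at $T<\infty$, and let $t_i\uparrow T$. A subsequence of $(T-t_i)^{-1}g(t_i)$ converges in the pointed smooth sense to a space covered by $E\times\RR^m$, where $E$ is compact and simply connected, $\dim E\ge2$ and $\Ric_E=\unm I$.
\end{theorem}

Finally, if $X,Y$ are time-independent Killing fields of a Ricci flow, Bochner's formula reads
\begin{equation}\label{boch}
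(\partial_t-\Delta)\la X,Y\ra=-2\la\nabla X,\nabla Y\ra.
\end{equation}

\section{The norm of the bracket}\label{secnorm}

All constants in this section depend only on $n$.

\begin{theorem}\label{norm}
There is $C$ such that, along any bracket flow solution starting at a canonical $\mu_0\in\hca_{q,n}$, the function $\tr B+CR$ is nondecreasing and
$$
\|\mu(t)\|^2\le C\left(\|\mu(s)\|^2+\max\{R(t),0\}\right),\qquad s\le t.
$$
In particular, $\|\mu(t)\|^2\le C\big(\|\mu_0\|^2+\frac{n}{2(T_+-t)}\big)$ on $[0,T_+)$, where the last term is zero if $T_+=\infty$.
\end{theorem}

The issue is to understand brackets which are large compared with their curvature.

\subsection{Almost flat brackets}
The flat case is classical (compare \cite{M,BB}).

\begin{lemma}\label{flat}
Let $\mu$ be canonical and flat. Then $\pg=\ag\oplus\vg$ orthogonally, where $\vg$ is an abelian ideal, $[\kg+\ag,\ag]=0$, and $B$ is negative definite on $\ag$. For $X\in\ag$, the operator $\ad X|_\pg=\Lambda_X$ is skew-symmetric and the invariant vector field with value $X$ is parallel.
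\end{lemma}

\begin{proof}
Realize $\ggo$ as a transitive subalgebra of $\sog(n)\ltimes\RR^n$ and put $\vg=\ggo\cap\RR^n$. The algebra $\ggo/\vg\subset\sog(n)$ acts transitively on the Euclidean space $\RR^n/\vg$. Its semisimple part generates a compact normal subgroup, which has a fixed point and so acts trivially. A transitive abelian group of Euclidean isometries consists of translations. Hence the linear parts of the elements of $\ggo$ vanish on $\vg^\perp$.

Let $\ug$ consist of the elements whose translation part lies in $\vg^\perp$. Then $\ggo=\ug\oplus\vg$ and $[\ug,\ug]\subset\kg\subset\ug$. Since $\ug$ embeds in $\sog(\vg)$, the form $B$ is negative definite on $\ug$, while $B(\vg,\ggo)=0$. Let $\ag$ be the $B$-orthogonal complement of the ideal $\kg$ in $\ug$. Then $\pg=\ag\oplus\vg$ and $[\ug,\ag]\subset\kg\cap\ag=0$. The other assertions follow from (\ref{kos}).
\end{proof}

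\begin{lemma}\label{circle}
There are $\eps,C>0$ with the following property. If $\mu$ is canonical and $|\Rm|<\eps\|\mu\|^2$, then there exist a derivation $D$ with
$$
D\kg=0,\qquad D\pg\subset\pg,\qquad D|_\pg\notin\ad\kg|_\pg,
$$
and an inner product $\hat g$ on $\pg$, invariant under $\kg$ and $D$, such that $\unm\ip\le\hat g\le2\ip$ and $|\Rm(\hat g)|\le C|\Rm|$.
\end{lemma}

\begin{proof}
Otherwise there are canonical $\mu_i$ with $\|\mu_i\|=1$ and $\Rm_i\to0$ for which the conclusion fails with $C=i$. We may assume that $q$ is fixed and $\mu_i\to\mu$. Then $\mu$ is flat, and $\ag\ne0$ because $\|\mu\|=1$. Write $g=\ip$.

Let $V_i\subset\pg$ be the eigenspace of $B_i$ for its least eigenvalue $-\beta_i$. The $\beta_i$ have a positive limit, and the $V_i$ accumulate only inside $\ag$. We claim that $\kg$ acts trivially on $V_i$ for large $i$. If not, along a subsequence there are unit vectors $W_i\in V_i\otimes\CC$ which are eigenvectors of some $\ad_{\mu_i}Z_i$, $Z_i\in\kg$, with nonzero eigenvalue. Then $\ad_{\mu_i}W_i$ is nilpotent, and so is $\ad_\mu W$ for a limit $0\ne W\in\ag\otimes\CC$. But $\ad_\mu W$ is semisimple and nonzero by Lemma \ref{flat}. This proves the claim.

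Passing to a subsequence, take $X_i\in V_i$ with $X_i\to X\in\ag\setminus\{0\}$. By Dirichlet's approximation theorem, after multiplying these vectors by a fixed number, we have $|\ad_\mu X|\ge1$ and every eigenvalue of $\ad_\mu X$ is within $\frac1{10n}$ of $\im\ZZ$. For large $i$, those of $\ad_{\mu_i}X_i$ are within $\frac18$ of $\im\ZZ$. For each $k\in\ZZ$, let $D_i$ act as $\im k$ on the generalized eigenspaces whose eigenvalues are near $\im k$.

The operator $D_i$ is real, and it is a derivation of $\mu_i$ because eigenvalues add under brackets. It satisfies $e^{2\pi D_i}=I$ and kills $\kg$ and $X_i$. It preserves $\pg$, since derivations are skew-symmetric for the Killing form. Also $D_i\to D$, where $D$ is skew-symmetric, commutes with $\ad_\mu X$, and is within $\frac1{10n}$ of it in operator norm. The equation $B(X,\kg)=0$ says that $\ad_\mu X|_\pg$ is orthogonal to $\ad_\mu\kg|_\pg$. So $D|_\pg\notin\ad_\mu\kg|_\pg$, and the same holds for $D_i$ and $\mu_i$ when $i$ is large.

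Let $\Pi_i\to\Pi$ be the operators which average bilinear forms on $\pg$ over the circles $e^{\theta D_i}$ and $e^{\theta D}$. Put $\hat g_i=\Pi_ig$ and $w_i=g-\hat g_i$, so that $w_i\to0$. The linear form $g(X_i,\cdot)=-\beta_i^{-1}B_i(X_i,\cdot)$ is invariant under the circle, and therefore $w_i(X_i,\cdot)=0$. It suffices to prove that $|w_i|=O(|\Rm_i|)$, since (\ref{curv}) then gives $|\Rm(\hat g_i)|=O(|\Rm_i|)$, against the choice of $\mu_i$.

Suppose instead that, along a subsequence, $|\Rm_i|=o(|w_i|)$ and $w_i/|w_i|\to w$. Then $w\neq0$ is $\kg$-invariant, $\Pi w=0$ and $w(X,\cdot)=0$. For an inner product $\gamma$, let $J_i(\gamma)=\Rm_{\mu_i,\gamma}(\cdot,X_i,X_i,\cdot)$, and define $J$ in the same way from $\mu$ and $X$. As $J_i(\hat g_i)$ is invariant under the circle,
$$
(I-\Pi_i)\big(J_i(g)-J_i(\hat g_i)\big)=O(|\Rm_i|).
$$
Dividing by $|w_i|$ gives $(I-\Pi)\,dJ_g(w)=0$. Now $g$ is flat for $\mu$, $X$ is parallel and $w(X,\cdot)=0$, so only one term survives in the linearized curvature:
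$$
dJ_g(w)=-\unm\nabla^2_{X,X}w=-\unm\Lambda_X^2\cdot w.
$$
On $\ker\Pi$ the eigenvalues of $D$ have modulus at least $1$, and $\Lambda_X$ commutes with $D$ and differs from it by at most $\frac15$. Thus $\Lambda_X$ is an automorphism of $\ker\Pi$, which forces $w=0$, a contradiction.
\end{proof}

The next result says that the part of the Killing form which is not controlled by curvature comes from almost closed invariant $1$-forms. For a $\kg$-invariant $\vp\in\pg^*$, the exterior derivative is $d\vp=-\vp\circ\mu_\pg$.

\begin{proposition}\label{kill}
For any canonical $\mu$ there are finitely many $\kg$-invariant $\vp_j\in\pg^*$ and a symmetric form $B_0$ such that
$$
B|_{\pg\times\pg}=B_0-\textstyle\sum\vp_j\otimes\vp_j,\qquad|B_0|+\sum|d\vp_j|\le C|\Rm|.
$$
\end{proposition}

\begin{proof}
We use descending induction on $q\le\dim\sog(n)$. If $|\Rm|\ge\eps\|\mu\|^2$, take $B_0=B$ and use (\ref{easy}). By Lemma \ref{circle}, this always happens when $q=\dim\sog(n)$.

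Otherwise, take $D$ and $\hat g$ from that lemma and set $\hat\ggo=\RR D\ltimes\ggo$ and $\hat\kg=\RR D\oplus\kg$. The algebra $\hat\kg$ acts faithfully on $\hat\ggo/\hat\kg=\ggo/\kg$ and preserves $\hat g$. Let $\hat B$ be the Killing form of $\hat\ggo$, which restricts to $B$ on the ideal $\ggo$, and let $\hat\pg$ be the canonical complement. We identify both $\pg$ and $\hat\pg$ with $\ggo/\kg$. By induction, $\hat B|_{\hat\pg\times\hat\pg}=B_0-\sum\vp_j\otimes\vp_j$, where the $\vp_j$ are $\hat\kg$-invariant and the required bounds hold.

Choose $Z\in\hat\kg$ with $\hat B(Z,\kg)=0$ and $\hat B(Z,Z)=-1$. Then $|Z|\le1$ and $[Z,\kg]=0$. Each $X\in\pg$ is of the form $\hat X+\vp(X)Z$, where $\hat X\in\hat\pg$ and $\vp=-\hat B(Z,\cdot)$ is $\kg$-invariant. Therefore
$$
B|_{\pg\times\pg}=B_0-\textstyle\sum\vp_j\otimes\vp_j-\vp\otimes\vp.
$$
Since $\vp_j\circ\ad Z=0$, we have
$$
d\vp(X,Y)=\hat B(Z,[X,Y])=\hat B([Z,\hat X],\hat Y)=B_0([Z,\hat X],\hat Y).
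$$
Hence $|d\vp|\le C|\Rm|$.
\end{proof}

\subsection{Evolution of the Killing form}

\begin{proof}[Proof of Theorem \ref{norm}]
Put $\Ric^*=\mm-\unm B$. If $V\in\pg$ commutes with $\kg$, then $\ad V$ preserves $\pg$, and (\ref{mom}) gives
\begin{equation}\label{ricV}
\la\Ric^*V,V\ra=-|S(\ad V|_\pg)|^2+\unc\textstyle\sum\la\mu_\pg(X_a,X_b),V\ra^2.
\end{equation}
For $V=H$ the last sum vanishes, so $|S(\ad H|_\pg)|^2=-\la\Ric H,H\ra$. As $|H|^2=\tr S(\ad H|_\pg)$, we get $|S(\ad H|_\pg)|\le\sqrt n|\Ric|$, and thus $|\Ric^*|\le C|\Ric|$. Also $\tr(S(\ad H|_\pg)B)=0$, because $\ad H$ is skew-symmetric for $B$.

Apply (\ref{ricV}) to the vectors $V_j$ dual to the forms in Proposition \ref{kill}. With (\ref{evol}) and Theorem \ref{bls}, this yields
$$
(\tr B)'=2\tr(\Ric^*B_0)-2\textstyle\sum\la\Ric^*V_j,V_j\ra\ge-C_1|\Rm|^2\ge-C_2R',
$$
which is the monotonicity.

Let $A=\|\mu(s)\|^2+\max\{R(t),0\}$. We have $-C\|\mu(s)\|^2\le R(s)\le R(t)$, so the monotonicity and (\ref{ric}) give
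$$
|\mu_\pg(t)|^2\le-2\tr B(t)-4R(t)\le CA.
$$
If $(t-s)\|\mu(s)\|^2$ is less than a suitable constant, then $\|\mu(t)\|\le2\|\mu(s)\|$ directly from (\ref{BF}). If not, Theorem \ref{bls} gives $|\Rm(t)|\le CA$, and then $|\mu_\kg(t)|\le CA$ by (\ref{easy}).
\end{proof}

\section{Homogeneous Ricci flows through singularities}\label{secexist}

\subsection{The continued flow}

\begin{definition}
Let $G$ be simply connected. A {\it continued flow} is a continuous curve $g(t)$, $t\ge T_0$, of positive semidefinite forms on $\ggo$ for which there are times $T_0<T_1<\dots<T_r<T_{r+1}=\infty$ and closed connected subgroups $K_0\subsetneq\dots\subsetneq K_r$ such that, on $[T_j,T_{j+1})$, $g(t)$ is an invariant Ricci flow on $M(t):=G/K_j$. The last space may be a point. We call $T_1,\dots,T_r$ the {\it singular times}.
\end{definition}

\begin{theorem}\label{exist}
For each $\mu_0\in\hca_{q,n}$ there is a unique continued flow with $T_0=0$ and $g(0)=g_{\mu_0}$. It has the following properties.
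\begin{itemize}
\item[(i)] Each $K_{j+1}/K_j$ is compact with finite fundamental group. In particular $r\le n/2$.
\item[(ii)] The curve $h$ of Theorem \ref{lauret} extends to a continuous curve of endomorphisms of $\pg$ with $g(t)=\la h\cdot,h\cdot\ra$ for all $t\ge0$.
\item[(iii)] On $[T_j,T_{j+1})$ the image of $h$ is a fixed subspace $\pg_j$, and $h'=-\Ric_{\mu(t)}h$ for a bracket flow solution $\mu(t)$ with tangent space $\pg_j$ which represents $(M(t),g(t))$.
\end{itemize}
\end{theorem}

The theorem follows from the next proposition, whose rate of convergence is also needed in Section \ref{secstab}. From now on, constants may depend on the given solution unless stated otherwise.

\begin{proposition}\label{limit}
Let $g(t)$ be an invariant Ricci flow on $G/K$, with $K$ connected, which becomes singular at $T<\infty$. Put $\tau=T-t$. There are a closed connected subgroup $L\supsetneq K$, an invariant metric $\gb$ on $G/L$ and $\alpha\in(0,1)$ such that $L/K$ is compact with finite fundamental group and, for small $\tau$,
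\begin{equation}\label{rate}
|g(t)-\gb|\le\tau^\alpha,\qquad g(t)\ge(1-\tau^\alpha)\gb
\end{equation}
as forms on $\ggo$. Moreover, $h(t)$ converges as $t\to T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{exist}]
If $T_+=\infty$, there is nothing to add to Theorem \ref{lauret}. Otherwise continuity forces $T_1=T_+$, $g(T_1)=\gb$ and $K_1=L$. The map $h(T_1)$ identifies $(\ggo/\lgo,\gb)$ isometrically with a subspace $\pg_1\subset\pg$. Apply Theorem \ref{lauret} to the canonical bracket of $(G/L,\gb)$, with tangent space $\pg_1$, and compose the resulting curve with $h(T_1)$. Repeat this procedure; the dimension drops by at least two each time.
\end{proof}

\subsection{The limit at a singular time}

\begin{proof}[Proof of Proposition \ref{limit}]
We may assume that the bracket is canonical. Write $|\cdot|_t$ for $|\cdot|_{g(t)}$. By Theorem \ref{norm},
\begin{equation}\label{typeI}
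\|\mu(t)\|\le C\tau^{-1/2}.
\end{equation}

\medskip\noindent{\it Step 1: the shrinking directions.}
By Theorem \ref{blow}, $A=2\tau\Ric_{\mu(t)}$ equals $P(t)+o(1)$, where $P(t)$ is a spectral projection of $A$ of constant rank $n-m\ge2$. In the orthonormal frames given by $h(t)$ we have $\Ric'=\Delta\Ric+2\Rm(\Ric)$, and on $E\times\RR^m$ the right side is $\unm P$. So in the variable $s=-\log\tau$ we get $dA/ds\to0$, and hence $dP/ds\to0$.

The vectors $y=h(t)X$ solve $dy/ds=-\unm Ay$. After an orthogonal change of frame which makes $P$ constant, this becomes $dy/ds=(-\unm P+o(1))y$. By Perron's theorem on asymptotically constant linear systems \cite[Chapter X, \S11]{H}, there is an $(n-m)$-dimensional space of solutions whose values converge, as subspaces, to $\operatorname{im}P$, and the values of any complementary space converge to $\ker P$. On these two spaces $d\log|y|/ds$ tends uniformly to $-\unm$ and to $0$, respectively.

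We thus obtain a subspace $\lgo\supset\kg$ of codimension $m$ such that, for any fixed complement $\mg$ and any fixed norm on $\ggo$,
\begin{equation}\label{perron}
|U|_t=\tau^{\frac12+o(1)}|U|,\qquad|Y|_t=\tau^{o(1)}|Y|,\qquad g(t)(U,Y)=o(1)|U|_t|Y|_t,
\end{equation}
uniformly in $U\in\lgo\cap\pg$ and $Y\in\mg$. These rates characterize $\lgo$, so it is $\Ad(K)$-invariant. For $U,U'\in\lgo\cap\pg$, (\ref{typeI}) gives $|[U,U']|_t\le\tau^{1/2+o(1)}$. Hence $\lgo$ is a subalgebra. Let $L$ be the corresponding connected subgroup.

\medskip\noindent{\it Step 2: the fibre.}
By (\ref{typeI}), the brackets $\sqrt\tau\cdot\mu(t)$ subconverge along any sequence $t\to T$. A limit has the same curvature and covariant derivatives of curvature as a blow-up limit, so by analyticity it is a transitive algebra of Killing fields of some $E\times\RR^m$. The limit of $\lgo$ is $\kg\oplus\operatorname{im}P$. Its elements are sums of a Killing field of $E$ and a linear rotation of $\RR^m$. So its orbit is $E\times\{0\}$, and it acts on the normal space by skew-symmetric maps.

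It follows that the metric induced on $F=L/K$ has Ricci curvature at least $\frac1{3\tau}$ for small $\tau$. By Myers' theorem, $F$ is compact, has finite fundamental group, and has diameter at most $C\sqrt\tau$. In particular $L$ is closed and $\Ad(L)$ is relatively compact. We now choose $\mg$ to be $\Ad(L)$-invariant. The description of the limits also gives
\begin{equation}\label{skew}
\big|\ad U|_\mg\big|_t\le C\tau^{-1/2}|U|_t,\qquad|S(\ad U|_\mg)|_t=o(\tau^{-1/2})|U|_t,\qquad U\in\lgo\cap\pg.
\end{equation}
If $m=0$, the proof is complete by (\ref{perron}). Assume that $m>0$.

\medskip\noindent{\it Step 3: a compact model.}
Replace the bracket on $\mg\times\mg$ by zero, obtaining $\lgo\ltimes\mg$ with $\mg$ abelian. The form $g(t)$ defines an invariant metric on $(L\ltimes\mg)/K=\mg\times F$, whose geometric quantities we mark with a superscript $0$.

On $g(t)$-unit vectors, the two brackets differ by an element of $\ggo$ of size at most $\tau^{-o(1)}$, by (\ref{perron}). So $\Lambda-\Lambda^0$ has size at most $\tau^{-o(1)}$, and (\ref{curv}) and (\ref{typeI}) give
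\begin{equation}\label{err}
|\Ric-\Ric^0|_t\le\tau^{-1/2-o(1)}\le\tau^{-2/3}.
\end{equation}
By (\ref{kos}), (\ref{perron}) and (\ref{skew}), the Killing fields $Y\in\mg$ of the model satisfy
\begin{equation}\label{par}
|\nabla Y|=o(\tau^{-1/2})|Y|
\end{equation}
at the origin. This holds at every point, because $\mg$ is now an ideal. The function $|Y|$ depends only on the $F$-coordinate, so the diameter bound shows that it is constant up to a factor $1+o(1)$. Also $2\tau\Ric^0=P^\perp+o(1)$, where $P^\perp$ is the orthogonal projection onto the normal space of the $\mg$-orbits.

Divide by a lattice $\Gamma\subset\mg$ to get the compact manifold $M_0=(\mg/\Gamma)\times F$. Its normalized volume measure is the product of the invariant probability measures, so it does not depend on $t$. Let $\|\cdot\|_2$ be the corresponding $L^2$-norm. Since $b_1(F)=0$, for each $\xi\in\mg^*$ there is a unique harmonic $1$-form $\omega_\xi$ with $\omega_\xi(Y)\equiv\xi(Y)$ for $Y\in\mg$, and it is $\mg$-invariant.

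Define quadratic forms $a(Y)=\|Y\|_2^2$ on $\mg$ and $b(\xi)=\|\omega_\xi\|_2^2$ on $\mg^*$. Let $\{Y_j\}$ be an $a$-orthonormal basis with dual basis $\{\xi_j\}$, and put $\eta_j=Y_j^\flat-\omega_{\xi_j}$. Then $\|\eta_j\|_2^2=b(\xi_j)-1$. As the basis is arbitrary, $b\ge a^{-1}$. Set
$$
\delta=\tr(ba)-m=\textstyle\sum\|\eta_j\|_2^2,\qquad\eca=\sum\|\nabla Y_j\|_2^2.
$$
The form $\omega_\xi$ minimizes the norm in its cohomology class, so its variation does not contribute to $b'$. By (\ref{err}) and Bochner's formulas for Killing fields and harmonic forms,
$$
a'(Y)\le-2\|\nabla Y\|_2^2+2\tau^{-2/3}a(Y),\qquad b'(\xi)\le-2\|\nabla\omega_\xi\|_2^2+2\tau^{-2/3}b(\xi).
$$
Consequently,
\begin{equation}\label{delta}
\delta'\le-2\eca+4\tau^{-2/3}(m+\delta).
\end{equation}

We claim that $\delta\le C\tau\eca$. The form $\eta=\eta_j$ is coclosed and $d\eta=dY_j^\flat$, so Bochner's formula gives
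$$
\tau\|\nabla\eta\|_2^2+\unm\|P^\perp\eta\|_2^2\le C\tau\eca+o(1)\|\eta\|_2^2.
$$
The functions $\eta(Y_l)$ are functions on $F$ with mean zero. By Lichnerowicz's eigenvalue bound on $F$ and (\ref{par}),
$$
\textstyle\sum_l\|\eta(Y_l)\|_2^2\le C\tau\|\nabla\eta\|_2^2+o(1)\|\eta\|_2^2.
$$
The $Y_l$ are orthonormal up to $o(1)$ at each point, so these two inequalities prove the claim.

In particular $\delta\to0$, by (\ref{par}). Now (\ref{delta}) gives $\delta'\le-2\beta\delta/\tau+C\tau^{-2/3}$ for some $\beta\in(0,\frac16)$, whence $\delta=O(\tau^{2\beta})$. Integrating (\ref{delta}), we get $\int_t^T\eca=O(\tau^{2\beta})$.

\medskip\noindent{\it Step 4: convergence.}
By homogeneity, the Hilbert--Schmidt norm of $Y\mapsto\nabla Y$ on $\mg$, computed with the metric at a point of the model, does not depend on the point. So $|\Lambda^0_Y|\le C\sqrt\eca\,|Y|_t$. As $\mg$ is an ideal of the model, (\ref{curv}) gives $|\Rm^0(\cdot,Y)|\le C\sqrt{\eca/\tau}\,|Y|_t$. Therefore
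$$
|\Ric Y|_t\le\kappa(t)|Y|_t\quad(Y\in\mg),\qquad\kappa=C\sqrt{\eca/\tau}+\tau^{-2/3}.
$$
The Cauchy--Schwarz inequality on dyadic intervals shows that $\int_t^T\kappa=O(\tau^\beta)$.

Thus $h(t)Y$ converges, with error $O(\tau^\beta)$, to a limit which is nonzero for $0\ne Y\in\mg$. Together with (\ref{perron}), this shows that $h(t)$ converges and that $g(t)=\gb+O(\tau^\beta)$ for a form $\gb$ with kernel $\lgo$. This form is $\Ad(L)$-invariant, because $|Y|$ is asymptotically constant along $F$. Finally, for $Y\in\mg$ and $U\in\lgo\cap\pg$,
$$
|g(t)(Y,U)|\le2\int_t^T\kappa(u)|Y|_u|U|_u\,du\le\tau^{\beta-o(1)}|Y|_t|U|_t.
$$
So (\ref{rate}) holds for any $\alpha\in(0,\beta)$.
\end{proof}

\section{Dependence on the initial bracket}\label{secstab}

\begin{theorem}\label{stab}
Let $g(t)$ be the continued flow of $\mu_0\in\hca_{q,n}$.
\begin{itemize}
\item[(i)] Suppose that $\mu_i\to\mu_0$ in $\hca_{q,n}$ and that the injectivity radii of the metrics $g_{\mu_i}$ have a positive lower bound. Then the continued flows $g_i(t)$ converge to $g(t)$ uniformly on bounded subsets of $[0,\infty)$. If $t$ is not a singular time of $g$, then $\dim M_i(t)=\dim M(t)$ for large $i$.
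\item[(ii)] For each $t_0<\infty$ there is $a>0$ such that
$$
\sup_{0\le t\le t_0}|\tilde g(t)-g(t)|\le|\tilde g(0)-g(0)|^a
$$
for the continued flow of every invariant metric $\tilde g(0)$ on $G_{\mu_0}/K_{\mu_0}$ sufficiently close to $g(0)$.
\end{itemize}
\end{theorem}

\subsection{Estimates across singular times}
For a continued flow and $\gamma\in G$, let $d_t(\gamma)$ be the distance from $o$ to $\gamma\cdot o$ in $M(t)$. For $X\in\ggo$ and $\lambda>0$, put
$$
N_{\lambda,t}(X)=\sup_{\gamma\in G}\frac{|\Ad(\gamma^{-1})X|_t}{\cosh(\lambda d_t(\gamma))}\ \ge|X|_t.
$$

\begin{lemma}\label{barrier}
There is $C=C(n)$ such that, for any continued flow of dimension at most $n$ and any $s\le t$,
$$
d_t\ge d_s-C\sqrt{t-s},\qquad N_{\lambda,t}(X)\le e^{C(\lambda\sqrt{t-s}+\lambda^2(t-s))}N_{\lambda,s}(X).
$$
\end{lemma}

\begin{proof}
Suppose first that $(s,t]$ contains no singular time. Let $\kappa(u)$ be the curvature bound in (\ref{univ}), so that $\int_s^t\sqrt\kappa\le C\sqrt{t-s}$. Perelman's estimates \cite[Lemma 8.3]{P} for the distance $d$ from $o$ give, in the barrier sense,
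$$
\partial_ud\ge-C\sqrt\kappa,\qquad(\partial_u-\Delta)d\ge-C(\sqrt\kappa+d^{-1}).
$$
The first one integrates to the bound for $d_t$. By the second one and the inequality $\sinh x\le x\cosh x$, the function
$$
\Phi_\lambda=\exp\Big(C'\int_s^u(\lambda\sqrt\kappa+\lambda^2)\Big)\cosh^2(\lambda d)
$$
is a supersolution of the heat equation for a suitable $C'(n)$. By (\ref{boch}), $|X|^2$ is a subsolution, and it grows at most exponentially since the curvature is bounded. Apply the maximum principle to $|X|^2-N_{\lambda,s}(X)^2\Phi_\lambda-\eps\Phi_{\lambda'}$, with $\lambda'$ so large that this function is negative outside a compact set, and let $\eps\to0$. This gives the bound for $N_{\lambda,t}$.

At a singular time $T_j$, the length of each fixed path in $G$ is continuous in $t$. So $\limsup_{t\uparrow T_j}d_t\le d_{T_j}$, and both inequalities pass to the limit $t\uparrow T_j$. The general case follows by combining at most $n+1$ intervals.
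\end{proof}

\subsection{Crossing one singularity}
Let $T=T_{j+1}$ be a singular time of $g$. Write $K=K_j$, $L=K_{j+1}$ and $\gb=g(T)$, and let $\kg$ and $\lgo$ now denote the Lie algebras of $K$ and $L$. Since $L/K_0$ is compact, the closure $\mathcal L$ of $\Ad(L)$ is compact. Fix an $\mathcal L$-invariant inner product on $\ggo$, with norm $|\cdot|$, and let $\mg=\lgo^\perp$. The algebra $\sg=[\lgo,\lgo]$ is compact semisimple, and
\begin{equation}\label{ks}
\lgo=\kg+\sg.
\end{equation}
Indeed, otherwise $L/K$ would carry a nowhere vanishing closed $1$-form, although it is compact with finite fundamental group.

In what follows, $[\cdot,\cdot]$ and $d_T$ refer to $\mu_0$ and $g$, and $G_i$ is the simply connected group of a Lie bracket $\mu_i$ on $\ggo$.

\begin{proposition}\label{cross}
Let $\theta_i\downarrow0$, $\eps_i=\theta_i^{2n+4}$ and $s_i\in[T-\eps_i,T]$. Let $g_i(t)$, $t\ge s_i$, be continued flows for $G_i$ such that:
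\begin{itemize}
\item[(a)] $|\mu_i-\mu_0|\le\eps_i$, $|g_i(s_i)-\gb|\le\eps_i^2$, $\ker g_i(s_i)\to\kg$, and there is a homomorphism $\iota_i:\sg\to(\ggo,\mu_i)$ within $\eps_i$ of the inclusion.
\item[(b)] Each point of $M_i(s_i)$ at distance $\rho\le1$ from $o$ is of the form $\gamma_i\cdot o$, where $|\Ad(\gamma_i^{-1})-\Ad(\gamma^{-1})|\le\eps_i$ for some $\gamma\in G$ with $d_T(\gamma)\le2\rho$.
\item[(c)] For all $Y\in\mg$, the distance from $o$ to $\exp_{\mu_i}(Y)\cdot o$ in $M_i(s_i)$ is at least $|Y|_{\gb}-C|Y|^2-\eps_i$.
\end{itemize}
Then, for large $i$,
$$
|g_i(t)-\gb|\le C\theta_i^{1/2}\quad\text{on }[s_i,T+\theta_i^2],\qquad\dim\ker g_i(T+\theta_i^2)=\dim\lgo.
$$
\end{proposition}

\begin{proof}
We write $\theta=\theta_i$ and $\eps=\eps_i$.

\medskip\noindent{\it Step 1: the metric stays close to $\gb$.}
If $d_T(\gamma)\le2$, then $\Ad(\gamma^{-1})$ is within $Cd_T(\gamma)$ of $\mathcal L$. By (a) and (b), at a point of $M_i(s_i)$ at distance $\rho\le1$ from $o$, the Killing field $X$ has length at most
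$$
|X|_{\gb}+C(\rho+\eps)e^{C\rho}|X|.
$$
This bound also holds for $\rho>1$, because such a point is the image of $o$ under a product of at most $\rho+1$ elements as in (b). Hence, for all $\lambda$ larger than a constant,
$$
N_{\lambda,s_i}(X)\le|X|_{\gb}+C(\lambda^{-1}+\eps)|X|.
$$
Let $\eps\le u\le2\theta$ and $s_i\le t\le s_i+u^2$. Lemma \ref{barrier}, with $\lambda=u^{-1/2}$ and with $\lambda=u^{-1}$, gives
\begin{equation}\label{upper}
|X|_{g_i(t)}\le|X|_{\gb}+C\sqrt u\,|X|\quad(X\in\ggo),\qquad|U|_{g_i(t)}\le Cu|U|\quad(U\in\lgo).
\end{equation}
For $Y\in\mg$ with $|Y|=1$, the orbit segment from $o$ to $\exp_{\mu_i}(\sqrt u\,Y)\cdot o$ has length $\sqrt u\,|Y|_{g_i(t)}$. By (c) and Lemma \ref{barrier}, this length is at least $\sqrt u\,|Y|_{\gb}-Cu$. Together with (\ref{upper}), we obtain $|g_i(t)-\gb|\le C\sqrt u$.

Taking $u=2\theta$ proves the first assertion. It also shows that $\dim\ker g_i(T+\theta^2)\le\dim\lgo$ for large $i$. For the reverse inequality we may pass to subsequences freely.

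\medskip\noindent{\it Step 2: a blow-up after the singular time.}
Each $g_i$ has at most $n$ singular times. So for some $\sigma=\sigma_i\in\{\theta,\theta^2,\dots,\theta^{n+1}\}$, there is none in $(T+\theta^2\sigma^2,T+\sigma^2]$. Note that $\eps\le\theta^2\sigma^2$. Let $M_i'$ be the underlying space on this interval and $\lgo_i$ its isotropy algebra, and put
$$
\tilde g_i(t)=\sigma^{-2}g_i(T+\sigma^2t),\qquad\theta^2<t\le1.
$$
By (\ref{univ}) and Shi's estimates, the curvature and all its derivatives are uniformly bounded for $t$ in compact subsets of $(0,1)$. Pull these flows back, by the exponential map of $\tilde g_i(\unm)$ at $o$, to a ball $\BB$ of small fixed radius. A subsequence converges smoothly to a Ricci flow on $\BB\times(0,\unm]$.

By Lemma \ref{barrier}, the image of any $y\in\BB$ comes from a point of $M_i(s_i)$ at distance at most $C\sigma$ from $o$. By (b), it is $\gamma_i\cdot o$ with
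\begin{equation}\label{Ad}
\Ad(\gamma_i^{-1})=A_i(I-\sigma\ad Y_i)+O(\sigma^2),\qquad A_i\in\mathcal L,\quad Y_i\in\mg,\quad|Y_i|\le C.
\end{equation}
For $U\in\lgo$ and $Y\in\mg$, this operator maps $U+\sigma Y$ to
$$
A_iU+\sigma A_i(Y-[Y_i,U])+O(\sigma^2).
$$
So by (\ref{upper}) the Killing fields $U+\sigma Y$ are uniformly bounded on $\BB$ for $\tilde g_i(\unm)$. Since Killing fields satisfy $\nabla^2X=\Rm*X$, a subsequence converges smoothly to time-independent Killing fields $U^\infty+Y^\infty$ of the limit flow. By (a), they define an infinitesimal action of $\lgo\ltimes\mg$, with $\mg$ abelian. Step 1 gives
\begin{equation}\label{origin}
|Y^\infty|(0,t)=|Y|_{\gb},\qquad|U^\infty|^2(0,t)\le Ct|U|^2.
\end{equation}
Moreover, for each $y\in\BB$ there are $A\in\mathcal L$ and $Y_y\in\mg$ such that, for all $U$, $Y$ and $t$,
\begin{equation}\label{move}
|U^\infty+Y^\infty|(y,t)=\big|(AU)^\infty+(A(Y-[Y_y,U]))^\infty\big|(0,t).
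\end{equation}

\medskip\noindent{\it Step 3: a maximum principle.}
By (\ref{origin}) and (\ref{move}), $|Y^\infty|\equiv|Y|_{\gb}$, so $Y^\infty$ is parallel by (\ref{boch}). Let $\{Y_a\}$ be a $\gb$-orthonormal basis of $\mg$. For $U\in\lgo$, put
$$
f_U=\min_{Y\in\mg}|U^\infty+Y^\infty|^2=|U^\infty|^2-\textstyle\sum\la U^\infty,Y_a^\infty\ra^2.
$$
Again by (\ref{boch}),
$$
(\partial_t-\Delta)f_U=-2|\nabla U^\infty|^2+2\textstyle\sum|\la\nabla U^\infty,Y_a^\infty\ra|^2\le0.
$$
By (\ref{move}), $f_U(y,t)=f_{AU}(0,t)$. So if $U$ realizes $x(t)=\max_{|U|=1}f_U(0,t)$, then $f_U(\cdot,t)$ has a maximum at $0$, and $\partial_tf_U(0,t)\le0$. Thus $x(t)$ is nonincreasing on $(0,\unm]$. Since $0\le x(t)\le Ct$ by (\ref{origin}), it vanishes identically.

Hence for each $U\in\lgo$ there is a unique $c(U)\in\mg$ such that $U^\infty+c(U)^\infty$ vanishes at $0$. The fields vanishing at $0$ form a subalgebra, so $c$ is a $1$-cocycle. By Whitehead's lemma, there is $Y_0\in\mg$ with $c(U)=[Y_0,U]$ for all $U\in\sg$.

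\medskip\noindent{\it Step 4: a fixed point.}
The homomorphisms $\iota_i'=\Ad(\exp_{\mu_i}\sigma Y_0)\circ\iota_i$ satisfy
$$
\iota_i'U=U+\sigma c(U)+O(\sigma^2),\qquad U\in\sg.
$$
They define isometric actions on $(M_i',\tilde g_i(\unm))$ of the compact simply connected group $\mathsf S$ with Lie algebra $\sg$. By Step 3, the Lipschitz constants of the orbit maps $\mathsf S\to M_i'$ at $o$ tend to zero.

Loops of bounded length in $\mathsf S$ contract through loops of bounded length, and short paths from $o$ lift to $\BB$. So for large $i$ the orbit map lifts to a map $\mathsf S\to\BB$, whose image shrinks to $0$. The local flows of the lifted Killing fields $\iota_i'(\sg)$ preserve the push-forward of Haar measure. These fields therefore vanish at its Riemannian center of mass.

Write the image of this point in $M_i'$ as $\gamma_i\cdot o$, with $\gamma_i$ as in (\ref{Ad}). Then
$$
\Ad(\gamma_i^{-1})\iota_i'(\sg)+\ker g_i(s_i)\subset\lgo_i\subset\ker g_i(T+\theta^2).
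$$
As $\mathcal L$ preserves $\sg$, the two summands converge to $\sg$ and $\kg$. By (\ref{ks}), $\dim\lgo_i\ge\dim\lgo$ for large $i$.
\end{proof}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem \ref{stab}, {\rm(i)}]
It is enough to prove the assertions for a subsequence of any given subsequence. We show by induction on $j$ that there are times $t_i\to T_j$ such that:
\begin{itemize}
\item $\sup_{[0,t_i]}|g_i-g|\to0$;
\item $\dim M_i(t_i)=\dim G/K_j$;
\item the injectivity radii of the $M_i(t_i)$ are bounded below.
\end{itemize}
For $j=0$ take $t_i=0$. Assume this for some $j$. Continuous dependence for ODEs shows that, for each $s\in(T_j,T_{j+1})$, we have $g_i\to g$ uniformly on $[0,s]$, and that $g_i$ has no singular time in $(t_i,s]$ for large $i$. In particular $\ker g_i(s)\to\ker g(s)$. This finishes the proof if $j=r$. Otherwise we use the notation of Proposition \ref{cross}.

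By Hamilton's compactness theorem, a subsequence of the flows converges in the pointed smooth sense on $(T_j,T)$, and we may assume that the Killing fields $X\in\ggo$ converge too. So the limit is the flow $g(t)$ on some $G/K'$, where $K'$ is closed with identity component $K$. Then $\Ad(K')$ preserves $\gb$, so $K'$ normalizes $L$. The group $L'=LK'$ is closed, because $L'/K'$ is compact, and its Lie algebra is $\lgo$. By (\ref{rate}), the projection
$$
(G/K',g(s))\longrightarrow(G/L',\gb)
$$
has a Lipschitz constant which is at most $1+o(1)$ as $s\to T$.

Fix a small $\theta$ and put $\eps=\theta^{2n+4}$. We check that, for a fixed $s$ close enough to $T$, the inequalities in (a)--(c) hold for all large $i$.

For (a), only $\iota_i$ needs comment. A homomorphism $\sg\to\ggo$ with $H^2(\sg,\ggo)=0$ is stable, in the sense that every nearby Lie bracket on $\ggo$ admits a nearby homomorphism (see \cite{CSS}). This cohomology vanishes because $\sg$ is semisimple.

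For (b), lift a minimizing geodesic to a path in $G_i$ whose left logarithmic derivative lies in a fixed complement of $\kg$. Let $\gamma$ be the endpoint of the path in $G$ with the same derivative. These derivatives are uniformly bounded, so the difference between the adjoint operators tends uniformly to zero. Also $d_T(\gamma)\le2\rho$, since $\gb\le4g_i(s)$ on the complement.

For (c), use the pointed convergence, the projection above, and the fact that $\exp(Y)L'$ is at distance $|Y|_{\gb}+O(|Y|^2)$ from the origin of $G/L'$. The inequality is trivial for $Y$ outside a bounded set. In the same way, for $Y,Y'$ in a fixed neighborhood of $0\in\mg$,
\begin{equation}\label{sep}
\operatorname{dist}_{g_i(s)}\big(\exp_{\mu_i}(Y)\cdot o,\exp_{\mu_i}(Y')\cdot o\big)\ge\unm|Y-Y'|_{\gb}-\eps.
\end{equation}

Now let $\theta_i\to0$ and $s_i\to T$ so slowly that all these conditions hold and $\sup_{[0,s_i]}|g_i-g|\to0$. Proposition \ref{cross} gives the first two properties for $j+1$, with the new times $t_i=T+\theta_i^2$. They imply that the $M_i(t_i)$ have uniformly bounded curvature.

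By Lemma \ref{barrier}, (\ref{sep}) still holds at time $t_i$ up to an error $o(1)$, and the points involved stay at bounded distance from $o$. So every pointed Gromov--Hausdorff limit of the $M_i(t_i)$ has Hausdorff dimension at least $\dim\mg=\dim M_i(t_i)$. Collapse with bounded curvature lowers the dimension, so the injectivity radii are bounded below. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}, {\rm(ii)}]
Consider initial metrics with $0<\delta_i=|g_i(0)-g(0)|\to0$. It suffices to prove the estimate for large $i$, with an exponent independent of the sequence. We show by induction on $j$ that there are such an exponent $a_j>0$ and times $t_i=T_j+O(\delta_i^{a_j})$ for which $|g_i-g|=O(\delta_i^{a_j})$ on $[0,t_i]$, and the isotropy group of $g_i(t_i)$ is conjugate to $K_j$ by an element within $O(\delta_i^{a_j})$ of the identity. This is clear for $j=0$.

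Assume it for $j$. Conjugating $g_i$, we may suppose that its isotropy group at $t_i$ is $K_j$. If $j=r$, Lipschitz dependence for ODEs finishes the proof. Otherwise, by (\ref{curv}) and (\ref{typeI}), the Ricci tensor is a Lipschitz function of the metric near $g(t)$, with constant $C/\tau$ in the norm of $g(t)$. Gronwall's inequality gives
$$
|g_i(t)-g(t)|_{g(t)}\le C\delta_i^{a_j}\tau^{-C},\qquad t\ge t_i,
$$
as long as the right side is at most $\unm$.

Put $\theta_i=\delta_i^{\,p}$, $\eps_i=\theta_i^{2n+4}$ and $s_i=T-\eps_i^{3/\alpha}$. Choose $p>0$ so small that the last bound is at most $\eps_i^3$ at $t=s_i$. By (\ref{rate}),
$$
|g_i(s_i)-\gb|\le C\eps_i^3,\qquad g_i(s_i)\ge(1-2\eps_i^3)\gb.
$$
So (a)--(c) hold, with $\mu_i=\mu_0$, $\gamma_i=\gamma$ and $\iota_i$ the inclusion. By Proposition \ref{cross}, $|g_i-g|=O(\theta_i^{1/2})$ on $[s_i,T+\theta_i^2]$, and the isotropy group $L_i$ at time $T+\theta_i^2$ has the same dimension as $L$.

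By Lemma \ref{barrier} and the lower bound for $g_i(s_i)$, every $\gamma\in L_i$ satisfies $d_T(\gamma)\le C\theta_i$. So the $L_i$-orbit of the origin in $(G/L,\gb)$ lies in a small convex ball, and $L_i$ fixes its circumcenter. Thus $L_i\subset b_iLb_i^{-1}$ for some $b_i$ within $O(\theta_i)$ of the identity. Both groups are connected and have the same dimension, so they are equal. The induction closes with $a_{j+1}=\min\{a_j,p/2\}$.
\end{proof}

\section{Examples in dimension $3$}

Consider the brackets $\mu_{a,b,c}\in\hca_{1,3}$ of \cite[Example 3.6]{L}, with $\kg=\RR Z$, given by
\begin{gather*}
[X_3,Z]=X_2,\qquad[Z,X_2]=X_3,\qquad[X_2,X_3]=aX_1+bZ,\\
[X_3,X_1]=cX_2,\qquad[X_1,X_2]=cX_3.
\end{gather*}
On this family the bracket flow is
$$
a'=(-\tfrac32a^2+2b+2ac)a,\qquad b'=(-a^2+2b+2ac)b,\qquad c'=\unm a^2c.
$$

\begin{example}\label{berger}
The injectivity radius bound in Theorem \ref{stab}, (i) cannot be omitted. The bracket $\mu_{0,1,0}$ represents $S^2\times\RR$. The sphere disappears at $t=\unm$ and a static line remains, so $g(t)(X_1,X_1)=1$ for all $t$.

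For $0<a\le1$, the bracket $\mu_{a,1,0}$ represents a Berger sphere with positive Ricci curvature and $R=2-\unm a^2\ge\frac32$. It shrinks to a round point (see \cite[Section 3.4]{L}), no later than $t=\frac{3}{2R}\le1$. Thus $\mu_{a,1,0}\to\mu_{0,1,0}$ as $a\to0$, while the continued flows satisfy $g_a(t)=0\ne g(t)$ for all $t\ge1$.
\end{example}

\begin{example}
Theorem \ref{norm} requires the canonical complement. The surface $b=-ac$ is invariant and contains the immortal solution
$$
a=(1+3t)^{-1/2},\qquad c=(1+3t)^{1/6},
$$
which is unbounded. It represents the Ricci flow of the Heisenberg group with a complement for which $B(Z,X_1)=-2c\ne0$. The canonical bracket of the same flow is $\mu_{a,0,0}$, and $\|\mu_{a,0,0}\|\to0$.
\end{example}

\end{document}
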